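# Optimal Error Rates for Subsampled Bayesian Leave-One-Out Cross-Validation

Claude

*Autonomous unpublished manuscript*

## Abstract

The difference estimator approximates leave-one-out cross-validation (LOO) on $n$ observations from $S$ posterior draws and $m$ exact LOO terms. For fixed $m$ and $S$, its error in the total log score is known to be $o(n)$ in regular, correctly specified models. Comparing similar models requires much more. We bound the error for every Bayesian model and data set, and introduce an unbiased modification with the same cost. We determine the minimax error, up to universal constants and for all $n$, $m$ and $S$, both for arbitrary data and for data generated by the model. In regular models, possibly misspecified, the difference estimator with importance sampling has error of exact order $\sqrt{n/(mS)}$ when $m=o(n)$. The modified estimator has error $O_p(S^{-1/2})$, even with $m=1$.

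## 1 INTRODUCTION

Bayesian models are commonly ranked by their total LOO log score. The gap between two nested models can stay bounded as the data grow (Sivula et al., 2020). A numerical approximation is therefore reliable for model comparison only if its error in the *total* is small. We ask how small this error can be made with a given number of posterior draws and refits.

### 1.1 Leave-one-out cross-validation

A model consists of a prior $\Pi$ and jointly measurable densities $p(x|\theta)$ with respect to a $\sigma$-finite measure $\mu$, on standard Borel spaces. It treats $y=(y_1,\dots,y_n)$, $n\ge2$, as i.i.d. given $\theta$. We only consider data for which the marginal likelihoods $p(y)$ and $p(y_{-i})$ are positive and finite. Write $P$ and $P_{-i}$ for the posteriors given $y$ and $y_{-i}$, and put
$$\ell_i(\theta)=\log p(y_i|\theta),\qquad L=\sum_i\ell_i,\qquad \pi_i=\log p(y_i|y_{-i}).$$
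The target is $T=\mathrm{elpd}_{\rm loo}=\sum_i\pi_i$, the LOO estimate of the expected log predictive density.

### 1.2 Approximating LOO from Posterior Draws

Given independent draws $\theta_1,\dots,\theta_S$ from $P$, importance sampling (Gelfand et al., 1992) gives the surrogate
$$\tilde\pi_i=-\log\Big(\frac1S\sum_{s=1}^S e^{-\ell_i(\theta_s)}\Big).\tag{1}$$
We use (1) unless stated otherwise. Alternatives include truncated weights (Ionides, 2008), Pareto-smoothed weights (Vehtari et al., 2017) and WAIC (Watanabe, 2010).

Silva and Zanella (2024) obtain finite asymptotic variance by changing the proposal. Rischard et al. (2018) obtain unbiased estimates from additional coupled simulations. Vehtari and Bockting (2026) develop diagnostics for the Monte Carlo error of the total, including the correlation between folds.

### 1.3 Subsampling for Large Data

Building on Magnusson et al. (2019), Magnusson et al. (2020) compute $\pi_j$ exactly on a simple random sample $\mathcal S$ of size $m$. Let $U$ be its complement, $r=n-m$ and $e_j=\pi_j-\tilde\pi_j$. Their difference estimator is
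$$\hat T_{\rm diff}=\sum_{j\in\mathcal S}\pi_j+\sum_{i\in U}\tilde\pi_i+\frac rm\sum_{j\in\mathcal S}e_j .\tag{2}$$
Their Propositions 2 and 3 give $\mathbb E|\hat T_{\rm diff}-T|=o(n)$ for fixed $m$ and $S$ and several surrogates. The assumptions include a correct model, a bounded Euclidean parameter space, a Lipschitz likelihood and the conditions of the Bernstein–von Mises theorem. This is the closest earlier result, and we know of no later rate or lower bound for this problem.

### 1.4 Contributions and Limitations

We replace the $o(n)$ statement by finite-sample bounds without regularity assumptions (Proposition 2), and prove matching minimax lower bounds (Proposition 3). For data generated by the model, (2) is suboptimal, and a new estimator attains the optimum.

Convergence in mean needs only one finite mutual information (Proposition 4). In regular and singular models, also under misspecification, the new estimator recovers the total itself from a single exact LOO term and a slowly growing number of draws (Proposition 5).

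The rates assume independent draws from the exact posterior and, as in the earlier theory, exact values on the subsample. We do not analyze Taylor surrogates. For point estimates and approximate posteriors we prove convergence only.

## 2 ESTIMATING THE TOTAL ELPD

Let $\mathbb E_y$ denote expectation over the draws and the independent subsample, with the data fixed. We measure the difficulty of a problem by the case-deletion influences
$$D_i=\mathrm{KL}(P\,\|\,P_{-i})=\mathbb E_P\ell_i-\pi_i,\qquad \bar D=\frac1n\sum_iD_i .$$
To second order, $2n\bar D$ is the effective number of parameters in WAIC (see Plummer, 2025).

The *joint law* is the law under which $\theta_0\sim\Pi$ and the observations are i.i.d. from $p(\cdot|\theta_0)$. Under it, $\mathbb E\bar D$ equals the conditional mutual information
$$J_n=I(\theta_0;y_n\mid y_1,\dots,y_{n-1}).$$

### 2.1 The Exponential Difference Estimator

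The residuals $e_j$ contain Monte Carlo noise. This noise largely cancels in the sum over all observations, but not in a small subsample, where (2) multiplies it by $r/m$. For a positive likelihood, $\exp(e_j)-1$ has mean zero and agrees with $e_j$ to first order. Subtracting it gives
$$\hat T_{\exp}=\sum_{j\in\mathcal S}\pi_j+\sum_{i\in U}\tilde\pi_i-\frac rm\sum_{j\in\mathcal S}\big(\exp(e_j)-1-e_j\big).\tag{3}$$
Using importance weights as control variates is classical (Hesterberg, 1995), and Schulman (2020) uses the same function to estimate Kullback–Leibler divergences.

**Proposition 1.** *If the likelihood is positive and $\bar D<\infty$, then $\mathbb E_y\hat T_{\exp}=T$ for all $m$ and $S$.*

All proofs are given in the supplementary material.

*Remark.* Estimator (2) is unbiased even given the draws. For (3), the average must also run over the draws.

### 2.2 Finite-Sample Properties

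Define
$$v=\mathrm{Var}_P L,\qquad \chi_i=e^{|\ell_i-\pi_i|}-1,\qquad \rho=\Big(\mathbb E_P\big(\textstyle\sum_i\chi_i^2\big)^2\Big)^{1/2}.$$

**Proposition 2.** *The following hold for every model, all $1\le m<n$ and all $S\ge1$.*

*(a) For every data set,*
$$\mathbb E_y|\hat T_{\rm diff}-T|\le 4r\bar D+3\sqrt{\frac nm\cdot\frac{r\bar D}{S}} .$$

*(b) Under the joint law,*
$$\mathbb E|\hat T_{\exp}-T|\le 4rJ_n+4\sqrt{\frac{rJ_n}{S}} .$$

*(c) If the likelihood is positive, then for every data set,*
$$\mathbb E_y|\hat T_{\exp}-T|\le\frac{\sqrt v+\sqrt\rho+3\rho}{\sqrt S}.$$

Whenever $J_n=O(1/n)$, part (b) gives a bounded total error with $m=S=1$. Parts (b) and (c) also hold if the last sum in (3) is omitted. The purpose of that sum is to remove the bias without losing the rate.

To state optimality, define a *procedure* as any possibly randomized rule that knows the likelihood function, sees the data and $S$ posterior draws, and adaptively requests at most $m$ of the values $\pi_j$. It has no other access to the prior. Some such restriction is needed, since the prior and likelihood together determine $T$.

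For $J>0$, let $\mathcal A(J)$ consist of all pairs of a model and a data distribution with $\mathbb E\bar D\le J$. Let $\mathcal B(J)$ be the subclass in which the data follow the model's joint law. Below, $\asymp$ means equality up to universal constant factors.

**Proposition 3.** *For all $1\le m<n$, $S\ge1$ and $J>0$, with infima over all procedures,*
$$\inf_{\hat T}\sup_{\mathcal A(J)}\mathbb E|\hat T-T|\asymp rJ+\sqrt{\frac nm\cdot\frac{rJ}S},\tag{4}$$
$$\inf_{\hat T}\sup_{\mathcal B(J)}\mathbb E|\hat T-T|\asymp rJ+\sqrt{\frac{rJ}S}.\tag{5}$$
*Rate (4) is attained by $\hat T_{\rm diff}$ and rate (5) by $\hat T_{\exp}$. The worst-case error of $\hat T_{\rm diff}$ over $\mathcal B(J)$ is still of order (4). These statements remain true if only positive likelihoods are allowed.*

In particular, no procedure can satisfy Proposition 2(b) for arbitrary data. The example behind (4) has a severe conflict between prior and data. Proposition 5 below shows that ordinary misspecification does no such harm.

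### 2.3 Asymptotic Properties

Call a surrogate *draw-based* if it lies between $\min_s\ell_i(\theta_s)$ and $\max_s\ell_i(\theta_s)$. This covers self-normalized importance sampling with any nonnegative weights, including truncated and Pareto-smoothed ones. We say that *convergence in mean* holds if $\max_i\mathbb E|\tilde\pi_i-\pi_i|\to0$ and $\mathbb E|\hat T_{\rm diff}-T|=o(n)$.

**Proposition 4.** *Fix any model and any $m$ and $S$.*

*(a) If $J_k<\infty$ for some $k$, then $J_n\to0$, and convergence in mean holds under the joint law for every draw-based surrogate. For $S=1$ this condition is also necessary.*

*(b) Suppose $|\log p(x|\theta)-\log p(x|\theta')|\le G(x)$ for all $x,\theta,\theta'$. For $\Pi$-almost every $\theta_0$, convergence in mean holds under $p(\cdot|\theta_0)$ for draw-based surrogates if $\mathbb E_{\theta_0}G<\infty$, and for WAIC if $\mathbb E_{\theta_0}G^2<\infty$. If the likelihood is continuous on a separable metric parameter space, the draws in a draw-based surrogate may come from a consistent approximate posterior or point estimator that is symmetric in the data.*

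For the total score, let the data be i.i.d. from any distribution $p_t$. Assume that the likelihood is positive, that the parameter space $\Theta\subset\mathbb R^d$ is bounded, and that the Lipschitz condition of Magnusson et al. (2020) holds:
$$|p(x|\theta)-p(x|\theta')|\le C(x)\,p(x|\theta')\,\|\theta-\theta'\|,\qquad \mathbb E_{p_t}C^2<\infty.\tag{6}$$
These assumptions already supply the function $G=\log(1+C\operatorname{diam}\Theta)$ in Proposition 4(b). We consider two cases.

**(i) Regular models.** The prior has a positive continuous density near an interior point $\theta^*$. The log likelihood is twice continuously differentiable on a ball around $\theta^*$. The score $\nabla\ell_1(\theta^*)$ has mean zero and nonsingular covariance. For some $c_1,c_2>0$, with probability tending to one, $c_1I\preceq-n^{-1}\nabla^2L\preceq c_2I$ on the ball and $L-L(\theta^*)\le-c_1n$ outside it. These are standard consequences of the Bernstein–von Mises conditions (Walker, 1969).

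**(ii) Possibly singular models.** The function $C$ is constant. For some $\theta^*$ and $c,B>0$, we have $\Pi(\|\theta-\theta^*\|\le t)\ge ct^d$ for $0<t\le1$, and $f_\theta=\log\{p(\cdot|\theta^*)/p(\cdot|\theta)\}$ satisfies $\mathbb E_{p_t}f_\theta^2\le B\,\mathbb E_{p_t}f_\theta$ for all $\theta$.

The last inequality is automatic if $p_t=p(\cdot|\theta^*)$, because $f_\theta$ is uniformly bounded and $\mathbb Ef_\theta=\mathbb E(e^{-f_\theta}-1+f_\theta)$.

**Proposition 5.** *In case (i) there are data-dependent numbers $K_n=O_p(1)$ such that, for all $m<n$ and $S$,*
$$\mathbb E_y|\hat T_{\exp}-T|\le\frac{K_n}{\sqrt S},\qquad \mathbb E_y|\hat T_{\rm diff}-T|\le K_n\sqrt{\frac n{mS}},$$
*and, for all $m\le n/K_n$ and $S$,*
$$\mathbb E_y|\hat T_{\rm diff}-T|\ge\frac1{K_n}\sqrt{\frac n{mS}} .$$
*In case (ii) there is a constant $K$ such that $\mathbb E|\hat T_{\exp}-T|\le K\log n/\sqrt S$ for all $n$, $m$ and $S$.*

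So in a regular model with $m=o(n)$, the conditional mean error of (2) vanishes exactly when $mS/n\to\infty$. For (3), it suffices to take $m=1$ and let $S\to\infty$ arbitrarily slowly. In case (ii), $m=1$ and $S/\log^2n\to\infty$ suffice.

### 2.4 Summary of Approach and Computational Cost

Two models are compared as follows.

1. Obtain $S$ posterior draws for each model and evaluate (1).
2. Select one subsample and compute its exact LOO terms under both models.
3. Evaluate (3) for each model and subtract.

By the triangle inequality, the upper bounds add for the difference. Under the conditions just given, the estimated difference is within $o_p(1)$ of the exact one. The cost per model is $nS$ likelihood evaluations and $m$ exact terms, as for (2).

## 3 EXAMPLES

Let $y_i\sim N(\theta,I_d)$ with prior $N(0,I_d)$. The parameter space is unbounded, and $J_n=\frac d2\log(1+1/n)\le d/(2n)$. Under the joint law, Proposition 2(b) gives
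$$\mathbb E|\hat T_{\exp}-T|\le2d+\sqrt{8d/S}$$
for all $n$ and $m$.

Next take a mixture of two binomial distributions, with success probabilities in $[0.1,0.9]$ and uniform priors. If the data come from a single component, the parameter is not identifiable and the Bernstein–von Mises theorem fails. Case (ii) of Proposition 5 applies.

## 4 CONCLUSIONS

The difference estimator is minimax optimal when nothing is assumed about the data. In regular models, however, it amplifies Monte Carlo noise by a factor $\sqrt{n/m}$. The estimator (3) removes this factor, remains unbiased, and is minimax optimal for data generated by the model. We have not determined whether the logarithm in case (ii) is necessary, or extended the rates to Markov chain draws.

## SUPPLEMENTARY MATERIAL

### Preliminaries

Put $w_i=e^{\pi_i-\ell_i}$. Since $dP/dP_{-i}=1/w_i$, we have $-\mathbb E_P\log w_i=D_i$ and $\mathbb E_Pw_i\le1$, with equality for positive likelihoods. A bar over a function of $\theta$ denotes its average over the draws. With $W_i=\overline{w_i}$, we have $e_i=\log W_i$.

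Let $\phi(u)=u-1-\log u$, a nonnegative convex function. For $x\in\mathbb R^n$, let $\Delta(x)=\frac rm\sum_{\mathcal S}x_j-\sum_Ux_i$. The definitions give
$$\hat T_{\rm diff}-T=\Delta(e),\qquad \hat T_{\exp}-T=\sum_{i\in U}(1-W_i)-\Delta(\phi(W)).\tag{7}$$
For fixed $x$, the usual moments of simple random sampling give $\mathbb E\Delta(x)=0$ and
$$\mathbb E|\Delta(x)|\le\frac{2r}n\|x\|_1,\qquad \mathbb E\Delta(x)^2\le\frac{nr}{m(n-1)}\|x\|_2^2\le\frac{2r}m\|x\|_2^2 .\tag{8}$$
For a uniformly random set $V$ of size $k$, they also give
$$\mathbb E\Big(\sum_{i\in V}x_i\Big)^2\le\frac{k^2}{n^2}\Big(\sum_ix_i\Big)^2+\frac kn\|x\|_2^2 .\tag{9}$$

**Lemma 6.** *Let $u>0$ satisfy $\mathbb Eu\le1$ and $D=-\mathbb E\log u<\infty$. Put $a=2(\sqrt u-1)$. Then $\log u\le a\le u-1$, and*
$$\mathbb E\phi(u)\le D,\qquad \mathbb Ea^2\le4D,\qquad \mathbb E(a-\log u)\le D,\qquad|\mathbb Ea|\le D .$$

*Proof.* The quantities $a-\log u=2\phi(\sqrt u)$ and $u-1-a=a^2/4$ are nonnegative and sum to $\phi(u)$. Take expectations. ∎

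**Lemma 7.** *Let $(X_j,X_j')_{j\le k}$ be integrable, with a joint law that is unchanged by swapping the members of any pair. For every constant $z$,*
$$\sqrt8\;\mathbb E\Big|\sum_jX_j-z\Big|\ge\mathbb E\|X-X'\|_2\ge\Big(\sum_j(\mathbb E|X_j-X_j'|)^2\Big)^{1/2}.$$

*Proof.* We have $2\,\mathbb E|\sum X_j-z|\ge\mathbb E|\sum(X_j-X_j')|$. Multiplying the differences by independent uniform signs $\varepsilon_j$ preserves their joint law. Apply Khintchine's inequality $\mathbb E|\sum\varepsilon_jx_j|\ge\|x\|_2/\sqrt2$ (Szarek, 1976), and then Jensen's inequality. ∎

### Proof of Proposition 1

By convexity and Lemma 6, $\mathbb E_y\phi(W_i)\le D_i<\infty$. Since $\mathbb E_yW_i=1$, both terms in the second identity of (7) have mean zero. ∎

### Proof of Proposition 2

In each part we may assume that the right side is finite.

**(a)** Let $a_i=2(\sqrt{w_i}-1)$. Both $e_i$ and $\overline{a_i}$ lie between $\overline{\log w_i}$ and $W_i-1$, so $|e_i-\overline{a_i}|\le\overline{\phi(w_i)}$. Put $x_i=\overline{a_i}-\mathbb E_Pa_i$. Lemma 6 gives
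$$\mathbb E_yx_i^2\le4D_i/S,\qquad\mathbb E_y|e_i-x_i|\le2D_i .$$
Apply the second bound in (8) to $x$ and the first to $e-x$. The result is $\mathbb E_y|\Delta(e)|\le\sqrt{8nr\bar D/(mS)}+4r\bar D$.

**(b)** *Step 1: reduction to the log likelihood.* Let $L_U=\sum_U\ell_i$ and $M=\overline{L_U}-\mathbb E_PL_U$. From (3),
$$\hat T_{\exp}-T=M+\sum_{i\in U}D_i-R,\qquad R=\sum_{i\in U}\big(\log W_i-\overline{\log w_i}\big)+\frac rm\sum_{j\in\mathcal S}\phi(W_j).$$
Here $R\ge0$. Since $\log W_i-\overline{\log w_i}+\phi(W_i)=\overline{\phi(w_i)}$, we also have $\mathbb E_yR=\frac rn\sum_i\mathbb E_P\phi(w_i)\le r\bar D$. Therefore
$$\mathbb E|\hat T_{\exp}-T|\le\mathbb E|M|+2rJ_n .\tag{10}$$
By exchangeability, we may fix $U=\{1,\dots,r\}$ when bounding $\mathbb E|M|$.

*Step 2: an information bound.* We apply the stability argument of Raginsky et al. (2016) and Feldman and Steinke (2018) conditionally on $\theta_0$. The chain rule and conditional independence of the observations give
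$$I(\theta_1;y_U|\theta_0)\le\sum_{i\le r}I(\theta_1,y_{>i};y_i|\theta_0,y_{<i})=\sum_{i\le r}I(\theta_1;y_i|\theta_0,y_{-i}).$$
The $i$th term is the expected divergence $\mathrm{KL}(P\|\cdot)$ to the law of $\theta_1$ given $(\theta_0,y_{-i})$. Replacing that law by $P_{-i}$ can only increase the expectation. Hence
$$I(\theta_1;y_U|\theta_0)\le rJ_n.\tag{11}$$

*Step 3: exchanging the truth and the draw.* The triple $(\theta_0,\theta_1,y)$ has density $p(y|\theta_0)p(y|\theta_1)/p(y)$ with respect to $\Pi\otimes\Pi\otimes\mu^n$. It is thus symmetric in $\theta_0$ and $\theta_1$ (the Nishimori identity; see Barbier and Panchenko, 2020). Let $g$ be the conditional density of $y_U$ given $(\theta_0,\theta_1)$, which is also symmetric, and put
$$u_k=\frac{p(y_U|\theta_k)}{g(y_U|\theta_0,\theta_1)},\qquad k=0,1 .$$
Then $\mathbb Eu_0\le1$ and $-\mathbb E\log u_0=I(\theta_1;y_U|\theta_0)\le rJ_n$. By symmetry, the same holds for $u_1$. Now write
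$$L_U(\theta_1)-L_U(\theta_0)=\log u_1-\log u_0=A+A',\qquad A=2(\sqrt{u_1}-\sqrt{u_0}).$$
Lemma 6 gives $\mathbb EA^2\le16rJ_n$ and $\mathbb E|A'|\le2rJ_n$. Antisymmetry gives $\mathbb E[A|y]=0$.

Given $(\theta_1,y)$, the law of $\theta_0$ is $P$. Conditioning therefore yields
$$L_U(\theta_1)-\mathbb E_PL_U=\mathbb E[A|\theta_1,y]+\mathbb E[A'|\theta_1,y].$$
Average this identity over the $S$ draws. The first terms are independent and centered given $y$, so $\mathbb E|M|\le4\sqrt{rJ_n/S}+2rJ_n$. Substituting in (10) proves (b).

**(c)** We have $|w_i-1|\le\chi_i$ and $|1/w_i-1|\le\chi_i$. Also,
$$\phi(u)\le\phi(u)+\phi(1/u)=(u-1)(1-1/u),$$
so $\phi(w_i)\le\chi_i^2$. Since $\sum_iw_i=n+T-L+\sum_i\phi(w_i)$, it follows that
$$\mathrm{Var}_P\Big(\sum_iw_i\Big)\le(\sqrt v+\rho)^2,\qquad\sum_i\mathrm{Var}_Pw_i\le\sum_i\mathbb E_P\chi_i^2\le\rho .\tag{12}$$
By (9), $\mathbb E_y|\sum_U(1-W_i)|\le(\sqrt v+\rho+\sqrt\rho)/\sqrt S$.

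Next, $|1-1/W_i|\le\overline{\chi_i}$. For $W_i\ge1$ this follows from $1-1/W_i\le W_i-1$, and for $W_i<1$ from $1/W_i\le\overline{1/w_i}$. By Cauchy–Schwarz,
$$\mathbb E_y\phi(W_i)\le\mathbb E_y\big[|W_i-1|\,\overline{\chi_i}\big]\le\mathbb E_P\chi_i^2/\sqrt S .$$
Thus (8) gives $\mathbb E_y|\Delta(\phi(W))|\le2\rho/\sqrt S$, and (7) finishes the proof. ∎

### Proof of Proposition 3

The upper bounds follow from Proposition 2 and Jensen's inequality.

For the lower bounds, an observation is a pair $(x,b)$. The *site* $x$ is uniform on $\{1,\dots,N\}$, and this uniform law is its dominating measure. Given $x$, the label $b$ has density $f(b|\theta^x)$. The prior makes the coordinates $\theta^1,\dots,\theta^N$ independent, with laws $\nu_1,\dots,\nu_N$.

We choose the $\nu_x$ i.i.d. at random and bound the worst-case error below by the average error. As $N\to\infty$, the observed sites are distinct with probability tending to one. On that event,
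$$\pi_i=\log\int f(b_i|u)\,\nu_{x_i}(du),$$
and the $\pi_i$ are independent given the data, the draws and the procedure's random seed. Revealing some of them adaptively leaves the others independent, with unchanged laws. We may assume that exactly $m$ are revealed. Lemma 7 then applies conditionally to the remaining $r$, with independent copies $\pi_i'$.

**Step 1: the term $rJ$ in $\mathcal B(J)$.** Let $K=\lceil e^{rJ}\rceil\ge2$ and $\eta=J/(2\log K)$, so that $r\eta\le1/2$. For $b,u\in\{1,\dots,K\}$ and small $\delta>0$, set
$$f(b|u)=(1-\delta)\mathbf 1\{b=u\}+\delta/K,\qquad\alpha=f(b|b).$$
Let $\nu_x$ be uniform with probability $\eta$. Otherwise let it be a point mass at a uniformly chosen point.

If at most a fraction $2\eta$ of the sites have uniform priors, then $J_n\le I(\theta_0;y_1)\le2\eta\log K=J$. This holds with probability tending to one as $N\to\infty$. Since $T\in[n\log(\delta/K),0]$, any procedure may be clipped to that interval. The exceptional priors then contribute $o(1)$ to the average error.

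Consider the event that the sites are distinct and that, for every $i$, all draws of $\theta^{x_i}$ equal $b_i$. Its probability is at least $\alpha^{nS}-o(1)$. On this event, $\pi_i=-\log K$ with conditional probability
$$\eta'=\frac{\eta\alpha^{S-1}}{\eta\alpha^{S-1}+1-\eta},$$
and $\pi_i=\log\alpha$ otherwise. By Lemma 7, the conditional error is at least
$$8^{-1/2}\log(\alpha K)\big[1-\{1-2\eta'(1-\eta')\}^r\big].$$
Let $N\to\infty$ and then $\delta\to0$. The bracket tends to at least $1-e^{-r\eta}\ge r\eta/2$. The minimax error is therefore at least $rJ/(8\sqrt2)$.

If $J>1/4$, then $n/m\le2r$ shows that both square roots in (4) and (5) are at most $3rJ$. So we assume $J\le1/4$ from now on, and put $\epsilon=\sqrt J$.

**Step 2: the term $\sqrt{rJ/S}$ in $\mathcal B(J)$.** Take $b,u\in\{-1,1\}$ and $f(b|u)=(1+\epsilon bu)/2$. The $\chi^2$ divergence of $f(\cdot|u)$ from the uniform law is $\epsilon^2$. Hence $J_n\le I(\theta_0;y_1)\le J$ for every prior.

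Let the mean $t$ of $\nu_x$ have density proportional to $e^{-8St^2}$ on $[-\frac12,\frac12]$. Given the label $b$ and the draws $u_1,\dots,u_S$ at an observed site, the density of $t$ is proportional to
$$e^{-8St^2}(1+\epsilon bt)^{1-S}\prod_{s=1}^S(1+tu_s).$$
Apart from $-8St^2$, its logarithm consists of $2S-1$ terms. Each has first derivative at most $2$ and second derivative at most $4$ in absolute value. So the maximum is attained in $[-\frac14,\frac14]$, and the second derivative of the log density is at least $-24S$.

Within distance $1/(4\sqrt S)$ of the maximizer, the density is therefore at least $e^{-3/4}$ times its maximum. That maximum is thus at most $5\sqrt S$, whatever the draws were.

For a density bounded by $H$, the mean distance to any point is at least $1/(4H)$. Moreover, $\pi_i=\log\{(1+\epsilon bt)/2\}$ is monotone in $t$, with slope at least $4\epsilon/5$ in absolute value. Hence $\mathbb E|\pi_i-\pi_i'|\ge\epsilon/(25\sqrt S)$ conditionally. Lemma 7 gives a conditional error of at least $\sqrt{rJ/S}/(25\sqrt8)$. This proves (5).

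**Step 3: the difference estimator in $\mathcal B(J)$.** Keep the likelihood of Step 2 and let every $\nu_x$ be uniform. Given distinct sites, the weights $w_i(\theta_s)$ are i.i.d. over $i$ and $s$. They equal $1/(1\pm\epsilon)$ with probabilities $(1\pm\epsilon)/2$, so two independent copies satisfy $\mathbb E|w-w'|=\epsilon$.

Lemma 7 gives $\mathbb E|W_i-W_i'|\ge\epsilon/\sqrt{8S}$. Since $W_i,W_i'\le2$, we get $\mathbb E|e_i-e_i'|\ge\epsilon/(2\sqrt{8S})$. The squared coefficients of $\Delta$ sum to $rn/m$. A second use of Lemma 7 gives
$$\mathbb E_y|\Delta(e)|\ge\frac1{16}\sqrt{\frac{nrJ}{mS}} .$$

**Step 4: the square root in (4).** Add a global coordinate $\theta^0$. Let $b\ge0$ have density $\exp(u-be^u)$, where $u=\theta^0+\theta^x$. The data have uniform sites and all labels equal to zero, so $\ell_i=\theta^0+\theta^{x_i}$.

Use independent priors $\theta^x\sim N(t_x,J)$ for $0\le x\le N$. The posterior is again a product of normals with variance $J$, and its means are the $t_x$ plus known shifts. Thus $\ell_i$ is normal with variance $2J$ under $P$, and
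$$\pi_i=-\log\mathbb E_Pe^{-\ell_i}=\mathbb E_P\ell_i-J.$$
So $D_i=J$, and $\pi_i$ equals $t_0+t_{x_i}$ plus a known constant.

Choose the $t_x$ i.i.d. $N(0,J/S)$. Given the data and draws, they are independent normals with variance $\sigma^2=J/(2S)$. Suppose the sites are distinct. After $m$ adaptive requests, $t_0$ has conditional variance $\sigma^2/(m+1)$ and is independent of the unrequested $t_{x_i}$. Hence $T$ is conditionally normal with variance
$$\sigma^2\Big(\frac{r^2}{m+1}+r\Big)\ge\frac{nrJ}{4mS}.$$
Every estimate has conditional mean absolute error at least $\sqrt{2/\pi}$ times the standard deviation. With Step 1, this proves (4). All likelihoods used above are positive. ∎

### Proof of Proposition 4

By (8), $\mathbb E|\hat T_{\rm diff}-T|\le2\sum_i\mathbb E|\tilde\pi_i-\pi_i|$ for any surrogate. So only the surrogates need attention.

Under the joint law, put $Z_n=\ell_1(\theta_0)-\log p(y_1|y_{2:n})$. We first show that $Z_n\to0$ almost surely, by a known martingale argument (compare Berti et al., 2013).

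For $\mu$-almost every $x$, the variable $p(x|\theta_0)$ is integrable. Hence $p(x|y_{2:n})$ converges almost surely to $g(x)=\int p(x|\theta)\,\Pi(d\theta|y_{2:\infty})$. For each measurable set $A$, the probability $\int_Ap(x|\theta_0)\,d\mu$ is a limiting frequency, and so is almost surely a function of $y_{2:\infty}$. It therefore equals its conditional mean $\int_Ag\,d\mu$. Applying this to a countable generating algebra shows that, almost surely, $g=p(\cdot|\theta_0)$ $\mu$-almost everywhere. Given $(\theta_0,y_{2:\infty})$, the observation $y_1$ has this density. Fubini's theorem now gives $Z_n\to0$.

**(a)** We have $\mathbb EZ_n=J_n$ and $\mathbb Ee^{-Z_n}\le1$. For $n\ge k$,
$$\mathbb Ee^{Z_n-Z_k}=\mathbb E\frac{p(y_1|y_{2:k})}{p(y_1|y_{2:n})}\le1 .$$
If $J_k<\infty$, then $Z_k$ is integrable, and these exponential bounds make $(Z_n)_{n\ge k}$ uniformly integrable. Hence $J_n\le\mathbb E|Z_n|\to0$.

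Each $\ell_i(\theta_s)-\pi_i$ has the law of $Z_n$. A draw-based surrogate thus has mean absolute error at most $S\,\mathbb E|Z_n|$. For $S=1$ the error equals $\mathbb E|Z_n|\ge J_n$, which proves necessity.

**(b)** Hunt's lemma states that if uniformly bounded variables tend to zero almost surely, then so do their conditional expectations along an increasing filtration. It gives
$$\mathbb E_P\min(1,|\ell_1-\pi_1|)=\mathbb E[\min(1,|Z_n|)\mid y_{1:n}]\to0 .$$
For $\Pi$-almost every $\theta_0$, this limit and $Z_n\to0$ hold almost surely given $\theta_0$.

Since $|\ell_1-\pi_1|\le G(y_1)$, the quantities
$$\mathbb E_P|\ell_1-\pi_1|,\qquad\log\mathbb E_Pe^{\ell_1-\pi_1},\qquad\mathrm{Var}_P\ell_1$$
tend to zero almost surely. They are dominated by $G$, $G$ and $G^2$, respectively. Dominated convergence settles draw-based surrogates and the WAIC surrogate $\log\mathbb E_Pe^{\ell_i}-\mathrm{Var}_P\ell_i$. It also settles WAIC computed from the draws, whose first term is draw-based and whose sample variance has conditional mean at most $\mathrm{Var}_P\ell_i$.

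Finally, if $\theta_s\to\theta_0$ in probability, continuity gives
$$|\ell_1(\theta_s)-\pi_1|\le|\ell_1(\theta_s)-\ell_1(\theta_0)|+|Z_n|\to0$$
in probability. The left side is at most $G(y_1)$, so it converges in mean. Symmetry covers the other indices. ∎

### Proof of Proposition 5

The constants $c,K>0$ may change from line to line. Let $\theta'\sim P$. Then $1/w_i(\theta)=\mathbb E_{\theta'}e^{\ell_i(\theta)-\ell_i(\theta')}$, and Jensen's inequality gives $w_i(\theta)\le\mathbb E_{\theta'}e^{\ell_i(\theta')-\ell_i(\theta)}$. Therefore
$$\chi_i(\theta)\le\mathbb E_{\theta'}\big[e^{|\ell_i(\theta)-\ell_i(\theta')|}-1\big].\tag{13}$$

**Case (i), upper bounds.** Put $h=\sqrt n(\theta-\theta^*)$, $C_i=C(y_i)$ and $s_i=\nabla\ell_i(\theta^*)$. By (6), $\|s_i\|\le C_i$, so $\sum_is_i=O_p(\sqrt n)$. With probability tending to one, for some $A_n=O_p(1)$ and all $\theta\in\Theta$,
$$-A_n-K\|h\|^2\le L(\theta)-L(\theta^*)\le A_n-c\|h\|^2 .\tag{14}$$
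On the ball, this follows from Taylor's theorem. Outside it, $\|h\|^2$ is of order $n$. There the upper bound is assumed, and the lower bound follows from (6).

By (14), $\int e^{L-L(\theta^*)}d\Pi\ge ce^{-A_n}n^{-d/2}$. The prior density is bounded near $\theta^*$, and the rest of $\Theta$ contributes exponentially little. Hence
$$\mathbb E_P\|h\|^4\le Ke^{2A_n},\qquad\sup_zP(\|h-z\|\le t)\le Ke^{2A_n}\big(t^d+o(1)\big).\tag{15}$$
Together, (14) and (15) give $v=O_p(1)$. By (6) and (13), $\chi_i\le C_i(\|h\|+\mathbb E_P\|h\|)/\sqrt n$, so $\rho=O_p(1)$. Proposition 2(c) now gives the bound for $\hat T_{\exp}$.

The two estimators differ by
$$Y=\hat T_{\rm diff}-\hat T_{\exp}=\frac rm\sum_{j\in\mathcal S}(W_j-1).$$
By (9) and (12), $\mathbb E_y|Y|\le(\sqrt v+\rho+\sqrt{n\rho/m})/\sqrt S$. This gives the upper bound for $\hat T_{\rm diff}$.

**Case (i), lower bound.** Let $m\le n/2$. Given $\mathcal S$, the variable $Y$ is an average of $S$ independent centered terms. Lemma 7 gives
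$$\mathbb E_y|Y|\ge\frac r{m\sqrt{8S}}\;\mathbb E_y\Big|\sum_{j\in\mathcal S}(w_j(\theta_1)-1)\Big|.$$
Now condition on $\theta_1$, sample $2m$ distinct indices in random order, and pair the first $m$ with the last $m$. Lemma 7 applies again and yields
$$\mathbb E_y|Y|\ge\frac{r\gamma}{8\sqrt{mS}},\qquad\gamma=\frac1{n(n-1)}\sum_{i\ne k}\mathbb E_P|w_i-w_k| .\tag{16}$$

We show that $\sqrt n\,\gamma$ is bounded away from zero in probability. Let $\xi_i(\theta)=p(y_i|\theta^*)/p(y_i|\theta)$ and
$$\omega_i(t)=\sup_{0<\|\theta-\theta^*\|\le t}\frac{|\xi_i(\theta)-1+s_i^\top(\theta-\theta^*)|}{\|\theta-\theta^*\|}.$$
Then $\omega_i\le2C_i$, and $\mathbb E\omega_i(t)\to0$ as $t\to0$ by dominated convergence. Splitting at $\|\theta-\theta^*\|=t$ gives
$$\frac1n\sum_i\mathbb E_P\big|\sqrt n(\xi_i-1)+s_i^\top h\big|\le\frac{\mathbb E_P\|h\|}n\sum_i\omega_i(t)+\frac{2\,\mathbb E_P\|h\|^2}{t\,n^{3/2}}\sum_iC_i .$$
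Letting $n\to\infty$ and then $t\to0$ shows that the left side is $o_p(1)$.

We also have $w_i=\xi_i/\mathbb E_P\xi_i$ and $\max_i|\mathbb E_P\xi_i-1|\le\max_iC_i\,\mathbb E_P\|h\|/\sqrt n=o_p(1)$. It follows that
$$\sqrt n\,\gamma=\mathbb E_P\,\Gamma_n(h-\mathbb E_Ph)+o_p(1),\qquad\Gamma_n(z)=\frac1{n(n-1)}\sum_{i\ne k}|(s_i-s_k)^\top z| .$$
By the strong law for U-statistics, $\Gamma_n(z)\to\mathbb E|(s_1-s_2)^\top z|$. The convergence is uniform on the unit sphere, since the Lipschitz constants are at most $2n^{-1}\sum_iC_i$. The limit is a norm, since the score covariance is nonsingular. By (15), $\mathbb E_P\|h-\mathbb E_Ph\|$ is bounded away from zero in probability, and so is $\sqrt n\,\gamma$.

Combining (16) with Proposition 2(c) gives
$$\mathbb E_y|\hat T_{\rm diff}-T|\ge\frac1{\sqrt S}\Big(\frac{\sqrt n\,\gamma}{16}\sqrt{\frac nm}-\sqrt v-\sqrt\rho-3\rho\Big).$$
The lower bound follows for a sufficiently large $K_n=O_p(1)$.

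**Case (ii).** Let $F(\theta)=\sum_if_\theta(y_i)=L(\theta^*)-L(\theta)$ and $Q(\theta)=\sum_if_\theta(y_i)^2$. Put $g_\theta=f_\theta^2/(2B)-f_\theta$. The functions $f_\theta$ are uniformly bounded, so $|g_\theta|\le K|f_\theta|$, while $\mathbb Eg_\theta\le-\mathbb Ef_\theta^2/(2B)$. For a small fixed $\lambda>0$ and all $\theta$,
$$\mathbb Ee^{\lambda g_\theta}\le1+\lambda\mathbb Eg_\theta+\lambda^2\mathbb Eg_\theta^2\le1 .$$
The sum $\sum_ig_\theta(y_i)$ is $Kn$-Lipschitz in $\theta$. Apply Markov's inequality to its exponential on a $1/n$-net of $\Theta$ with at most $Kn^d$ points. With probability at least $1-1/n$, we obtain
$$0\le Q(\theta)/(2B)\le F(\theta)+K\log n\quad\text{for all }\theta .\tag{17}$$

The prior mass condition gives $\int e^{-F}d\Pi\ge cn^{-d}$, so $P(F>u)\le Kn^de^{-u}$. On the event (17), both $\mathbb E_PF^2$ and $\mathbb E_PQ^2$ are therefore at most $K\log^2n$.

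By (13) and boundedness of $f_\theta$, we have $\sum_i\chi_i^2\le K(Q+\mathbb E_PQ)$. Thus $\sqrt v+\rho\le K\log n$ on the event (17). On its complement, which has probability at most $1/n$, we have $\sqrt v+\rho\le Kn$. Taking expectations in Proposition 2(c) completes the proof. ∎
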